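\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\um}{\underline{\mu}}
\newcommand{\om}{\overline{\mu}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Lip}{\mathrm{Lip}_1}
\newcommand{\Eg}{\mathbb{E}_{[\um,\om]}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{An Elementary Proof of the Central Limit Theorem\\ for Sets of Probability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Chen and Epstein, in which conditional means are ambiguous and the limit solves a backward stochastic differential equation. Both sides of the theorem are compared with one finite recursion. The comparison rests on a pathwise fact: any drift in an interval can be tracked by a drift that uses only the two endpoints and is chosen one period ahead. No smoothness of the limiting value function is needed.
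\end{abstract}

\section{Introduction}

This paper gives a new proof of the Central Limit Theorem (CLT) of Chen and Epstein \cite[Theorem 4.1]{CE}. The theorem concerns a sequence $(X_i)$, adapted to a filtration $\{\cG_i\}$, whose law is known only to lie in a set $\cP$. For every $i\geq1$, the conditional mean is ambiguous,
\begin{equation}\label{mean}
\esssup_{Q\in\cP}E_Q[X_i|\cG_{i-1}]=\om,\qquad
\essinf_{Q\in\cP}E_Q[X_i|\cG_{i-1}]=\um,
\end{equation}
while the conditional variance is not:
\begin{equation}\label{var}
E_Q\big[(X_i-E_Q[X_i|\cG_{i-1}])^2\,\big|\,\cG_{i-1}\big]=\sigma^2>0
\quad\text{for all }Q\in\cP .
\end{equation}
Put
\[
T_n^Q=\frac1n\sum_{i=1}^nX_i+\frac1{\sigma\sqrt n}\sum_{i=1}^n\big(X_i-E_Q[X_i|\cG_{i-1}]\big).
\]
Given a Lindeberg condition and rectangularity of $\cP$, the CLT says that $\sup_{Q\in\cP}E_Q[\varphi(T_n^Q)]$ converges to the initial value $Y_0$ of the backward stochastic differential equation (BSDE)
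\begin{equation}\label{bsde}
Y_t=\varphi(B_1)+\int_t^1g(Z_s)\,ds-\int_t^1Z_s\,dB_s,
\qquad g(z)=\max_{\um\leq\mu\leq\om}\mu z .
\end{equation}

The original proof expands the value function of the BSDE to second order at each observation, so it needs that function to be smooth. Chen and Epstein therefore regularize $g$, differentiate the BSDE twice, and use Malliavin calculus to show that the second derivative is Lipschitz \cite[Lemma 6.1]{CE}. They also use the nonlinear Feynman--Kac formula, a small-time expansion for BSDEs, and a law of iterated upper expectations.

The proof below needs none of these steps. Both $T_n^Q$ and the Brownian model behind (\ref{bsde}) consist of noise plus a drift with rate in $[\um,\om]$. Cut time into $k$ blocks, and let a second walk, driven by the same noise, chase the first. It uses the rate $\om$ for a whole block if it starts the block behind, and $\um$ if it starts ahead. The two walks stay within $O(1/k)$ of each other on every path. Since the drift of the second walk is fixed at the start of each block, the ordinary martingale CLT applies to it one block at a time. This reduces both sides of the theorem to the same $k$-step recursion.

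We close with related work and the sources of the ideas. Expanding a smooth value function is the method of Peng \cite{peng2008}, who obtains smoothness from interior estimates for parabolic equations. Related CLTs for bandit problems are proved by way of a Hamilton--Jacobi--Bellman equation in \cite{CEZ}, and by comparison with an explicit diffusion, for symmetric $\varphi$, in \cite{CFZ}. Closest in spirit is the probabilistic proof of Guo and Li \cite{GL}, which builds on \cite{DNS}. It treats a different statistic, without the sample average, and uses tightness on path space and convergence of stochastic integrals.

The tools used here are classical. Recursions like ours go back to Nisio \cite{nisio}. Approximation by piecewise constant controls is studied for general diffusions, by smoothing arguments, in \cite{krylov,JPR}. The chasing rule is a one-dimensional case of the extremal shift of Krasovskii and Subbotin \cite{KS}, and is close to sum-up rounding \cite{SBD}. Lemma \ref{lem-lind} is Lindeberg's replacement argument \cite{lind}. Lemma \ref{lem-girs} is a known representation \cite{EPQ,CE2002}, and Lemma \ref{lem-paste} is a variant of the pasting argument in \cite[Appendix A.1]{CE}. All three are proved below. The contribution is Lemma \ref{lem-key} and its use in place of regularity theory.

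Section \ref{sec-prim} fixes the setting. The theorem is stated in section \ref{sec-main}, discussed in section \ref{sec-disc} and proved in section \ref{sec-proofs}. The appendix proves the pasting lemma and a corollary.

\section{Primitives and assumptions}\label{sec-prim}

The setting is that of \cite{CE}. Let $\Omega=\prod_1^\infty\Omega_i$. The increasing $\sigma$-algebras $\cG_n$ describe the history $\omega^{(n)}=(\omega_1,\dots,\omega_n)$, with $\cG_0$ trivial, and $\cG=\sigma(\bigcup_n\cG_n)$. The members of $\cP$ are probability measures on $(\Omega,\cG)$. They are mutually equivalent on each $\cG_n$ and have regular conditionals given each $\cG_n$. Relations between $\cG_n$-measurable variables are understood up to the common null sets.

Each $X_i$ is real and $\cG_i$-measurable, with $\sup_{Q\in\cP}E_Q|X_i|<\infty$. Write
\[
m_i^Q=E_Q[X_i|\cG_{i-1}],\qquad \xi_i^Q=\frac{X_i-m_i^Q}{\sigma},\qquad
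\Delta=\om-\um,\qquad K=\max\{|\um|,|\om|\}.
\]
By (\ref{mean}) and (\ref{var}), $m_i^Q\in[\um,\om]$, and under $Q$ the variable $\xi_i^Q$ has mean $0$ and variance $1$ given $\cG_{i-1}$. The \emph{Lindeberg condition} is
\begin{equation}\label{lind}
\Lambda_n(\epsilon):=\frac1n\sum_{i=1}^n\sup_{Q\in\cP}
E_Q\big[X_i^2I_{\{|X_i|>\epsilon\sqrt n\}}\big]\longrightarrow0
\quad\text{for every }\epsilon>0 .
\end{equation}

Consider a $\cG_n$-measurable probability kernel $\lambda$ from histories $\omega^{(n)}$ to continuations $(\omega_{n+1},\omega_{n+2},\dots)$. It is a \emph{$\cP$-kernel} if at each history it equals the conditional law of the continuation under some member of $\cP$, which may depend on the history. The set $\cP$ is \emph{rectangular} if, for all $n$, all $Q\in\cP$ and all $\cP$-kernels $\lambda$, it contains the measure that draws $\omega^{(n)}$ from $Q$ and then the continuation from $\lambda$.

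Rectangularity is used only through the next lemma, proved in Appendix \ref{app-paste}. It allows the next conditional mean to be steered without changing the past.

\begin{lemma}\label{lem-paste}
Let $\cP$ be rectangular and assume (\ref{mean}). Let $Q\in\cP$, $i\geq1$ and $\epsilon>0$, and let $a$ be $\cG_{i-1}$-measurable with values in $\{\um,\om\}$. Then some $Q'\in\cP$ agrees with $Q$ on $\cG_{i-1}$ and satisfies $|m_i^{Q'}-a|\leq\epsilon$.
\end{lemma}

Finally, $(B_t)$ is a standard Brownian motion on $(\Omega^*,\mathcal F^*,P^*)$, with augmented natural filtration $\{\mathcal F_t\}$. Since $g$ is Lipschitz, for bounded Borel $\varphi$ the BSDE (\ref{bsde}) has a unique progressively measurable solution with $E_{P^*}\int_0^1(Y_s^2+Z_s^2)\,ds<\infty$ \cite{PP}. The constant $Y_0$ is denoted $\Eg[\varphi(B_1)]$. When $\min$ replaces $\max$ in $g$, it is denoted $\mathcal E_{[\um,\om]}[\varphi(B_1)]$.

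\section{The main result}\label{sec-main}

\begin{thm}[Chen and Epstein]\label{thm}
Assume (\ref{mean}), (\ref{var}) and (\ref{lind}), and let $\cP$ be rectangular. Then for every bounded uniformly continuous $\varphi$, and in particular for every $\varphi\in C([-\infty,\infty])$,
\begin{align}
\lim_{n\to\infty}\sup_{Q\in\cP}E_Q[\varphi(T_n^Q)]&=\Eg[\varphi(B_1)],\label{sup}\\
\lim_{n\to\infty}\inf_{Q\in\cP}E_Q[\varphi(T_n^Q)]&=\mathcal E_{[\um,\om]}[\varphi(B_1)].\label{inf}
\end{align}
\end{thm}

Let $\Lip$ be the set of bounded functions on $\mathbb R$ with Lipschitz constant at most $1$. We prove the theorem by showing that, for $\varphi\in\Lip$ and all integers $1\leq k\leq n$,
\begin{equation}\label{bound}
\Big|\sup_{Q\in\cP}E_Q[\varphi(T_n^Q)]-\Eg[\varphi(B_1)]\Big|
\leq\frac{2\Delta}{k}+k\delta_n+\frac{\sigma}{\sqrt n}.
\end{equation}
Here $\delta_n\to0$ is the error in the ordinary martingale CLT, defined in Lemma \ref{lem-lind}. Two supplements follow with little extra work (Appendix \ref{app-cor}).

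\begin{corol}\label{cor}
Under the assumptions of Theorem \ref{thm}:
\begin{enumerate}
\item[(1)] (\ref{sup}) and (\ref{inf}) hold for every bounded Borel $\varphi$ that is continuous Lebesgue-a.e., for example the indicator of an interval.
\item[(2)] If $\sup_i\sup_{Q\in\cP}E_Q|X_i|^3<\infty$, then the left side of (\ref{bound}) is $O(n^{-1/4}\sqrt{\log n})$, uniformly in $\varphi\in\Lip$.
\end{enumerate}
\end{corol}

\section{Further discussion}\label{sec-disc}

The first two terms in (\ref{bound}) separate two issues. The term $2\Delta/k$ is the cost of choosing the drift once per block, and it comes from a deterministic estimate. The term $k\delta_n$ is the cost of replacing the noise in each block by a normal variable, and it is estimated under one measure at a time. Because of this separation, the only functions ever differentiated are Gaussian convolutions. The separation is possible because the drift enters additively, so two walks with the same noise differ only by their accumulated drifts.

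Apart from the existence and uniqueness result that defines the limit, the proof quotes three textbook facts: Girsanov's theorem for bounded drifts, the Burkholder--Davis--Gundy inequality, and the fact that an essential supremum is the supremum of a countable subfamily.

Rectangularity enters only in the lower bound, so the inequality $\limsup_n\sup_QE_Q[\varphi(T_n^Q)]\leq\Eg[\varphi(B_1)]$ holds without it. We do not claim that the rate in Corollary \ref{cor} is sharp. Nor do we treat \cite[Theorem 4.3]{CE}, which concerns a different statistic and symmetric $\varphi$.

\section{Main proofs}\label{sec-proofs}

Write $\Gamma_tf(x)=E_{P^*}[f(x+B_t)]$ for $t\geq0$.

\subsection{Lemmas}

Fix $\varphi\in\Lip$ and a partition $0=t_0<\dots<t_k=1$. Put $h_j=t_j-t_{j-1}$ and $h=\max_jh_j$. Define
\begin{equation}\label{rec}
V_k=\varphi,\qquad
V_{j-1}(x)=\max_{a\in\{\um,\om\}}\Gamma_{h_j}V_j(x+ah_j),\qquad v=V_0(0).
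\end{equation}
Every $V_j$ is in $\Lip$, since translations, averages and maxima preserve the bound and the Lipschitz constant. Let $a_j(x)$ be the maximizer in (\ref{rec}), taken to be $\om$ in case of a tie. It is a Borel function.

On any probability space with a filtration $\cA_0\subset\dots\subset\cA_k$, call
\[
S_0=0,\qquad S_j=S_{j-1}+D_j+N_j\quad(1\leq j\leq k)
\]
a \emph{$\delta$-walk} if the drift $D_j$ and the noise $N_j$ are $\cA_j$-measurable, $\um h_j\leq D_j\leq\om h_j$, and
\begin{equation}\label{noise}
\big|E[f(U+N_j)]-E[\Gamma_{h_j}f(U)]\big|\leq\delta
\end{equation}
for all $f\in\Lip$ and all real $\cA_{j-1}$-measurable $U$. Note that $D_j$ may depend on $N_j$.

\begin{lemma}\label{lem-key}
Every $\delta$-walk satisfies $E[\varphi(S_k)]\leq v+k\delta+\Delta h$. If in addition, for some $\epsilon\geq0$,
\begin{equation}\label{follow}
|D_j-a_j(S_{j-1})h_j|\leq\epsilon h_j\quad\text{for all }j,
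\end{equation}
then $E[\varphi(S_k)]\geq v-k\delta-\epsilon$.
\end{lemma}

\begin{proof}
Define the chasing walk by $\widetilde S_0=0$ and
\[
\widetilde S_j=\widetilde S_{j-1}+b_jh_j+N_j,\qquad
b_j=\begin{cases}\om&\text{if }\widetilde S_{j-1}\leq S_{j-1},\\
\um&\text{if }\widetilde S_{j-1}>S_{j-1}.\end{cases}
\]
At step $j$ the gap $S-\widetilde S$ changes by $D_j-b_jh_j$. This change lies in $[-\Delta h,0]$ if the gap was nonnegative, and in $[0,\Delta h]$ if it was negative. So the gap never leaves $[-\Delta h,\Delta h]$, and $\varphi(S_k)\leq\varphi(\widetilde S_k)+\Delta h$.

Since $U=\widetilde S_{j-1}+b_jh_j$ is $\cA_{j-1}$-measurable, (\ref{noise}) and (\ref{rec}) give
\[
E[V_j(\widetilde S_j)]\leq E[\Gamma_{h_j}V_j(U)]+\delta
\leq E[V_{j-1}(\widetilde S_{j-1})]+\delta .
\]
Summing over $j$ yields $E[\varphi(\widetilde S_k)]\leq v+k\delta$, and the first claim follows.

For the second, take $U=S_{j-1}+a_j(S_{j-1})h_j$, so that $\Gamma_{h_j}V_j(U)=V_{j-1}(S_{j-1})$. By (\ref{follow}) and (\ref{noise}),
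\[
E[V_j(S_j)]\geq E[V_j(U+N_j)]-\epsilon h_j
\geq E[V_{j-1}(S_{j-1})]-\delta-\epsilon h_j .
\]
Sum over $j$.
\end{proof}

The other two lemmas are standard. They let us apply Lemma \ref{lem-key} to the two sides of (\ref{sup}).

Let $\Theta$ be the set of $\{\mathcal F_t\}$-progressively measurable processes with values in $[\um,\om]$. For $\theta\in\Theta$ put $\rho^\theta=\exp(\int_0^1\theta_s\,dB_s-\frac12\int_0^1\theta_s^2\,ds)$. By Girsanov's theorem, $dP^\theta=\rho^\theta dP^*$ defines a probability measure under which $W_t^\theta=B_t-\int_0^t\theta_s\,ds$ is an $\{\mathcal F_t\}$-Brownian motion on $[0,1]$. Also $E_{P^*}[(\rho^\theta)^2]\leq e^{K^2}$, because $(\rho^\theta)^2\leq e^{K^2}\rho^{2\theta}$.

\begin{lemma}\label{lem-girs}
For bounded Borel $\varphi$, $\ \Eg[\varphi(B_1)]=\max_{\theta\in\Theta}E_{P^\theta}[\varphi(B_1)]$.
\end{lemma}

\begin{proof}
By (\ref{bsde}),
\[
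Y_0=\varphi(B_1)+\int_0^1\big(g(Z_s)-\theta_sZ_s\big)\,ds-\int_0^1Z_s\,dW_s^\theta .
\]
By Cauchy--Schwarz, $(\int_0^1Z_s^2ds)^{1/2}$ is $P^\theta$-integrable. Hence the stochastic integral has $P^\theta$-mean zero, by the Burkholder--Davis--Gundy inequality. The integrand $g(Z_s)-\theta_sZ_s$ is nonnegative, and it vanishes for $\theta_s=\om I_{\{Z_s\geq0\}}+\um I_{\{Z_s<0\}}$. Take $P^\theta$-expectations.
\end{proof}

\begin{lemma}\label{lem-lind}
Let $\delta_n$ be the supremum of
\[
\Big|E_Q\Big[f\Big(U+\frac1{\sqrt n}\sum_{i=p+1}^q\xi_i^Q\Big)\Big]
-E_Q\big[\Gamma_{(q-p)/n}f(U)\big]\Big|
\]
over $Q\in\cP$, $f\in\Lip$, $0\leq p<q\leq n$ and real $\cG_p$-measurable $U$. Then $\delta_n\to0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Put $y_i=\xi_i^Q/\sqrt n$ and, for $p\leq i\leq q$,
\[
U_i=U+y_{p+1}+\dots+y_i,\qquad f_i=\Gamma_{\eta+(q-i)/n}f .
\]
Since $|\Gamma_\eta f-f|\leq\sqrt\eta$, the quantity in the lemma is at most $2\sqrt\eta+|E_Q[f_q(U_q)]-E_Q[f_p(U_p)]|$.

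We have $(\Gamma_tf)'=\Gamma_t(f')$ with $|f'|\leq1$ a.e., and differentiating the Gaussian kernel gives
\begin{equation}\label{deriv}
|(\Gamma_tf)''|\leq t^{-1/2},\qquad|(\Gamma_tf)'''|\leq2/t .
\end{equation}
So, with $r(y)=\min\{y^2,|y|^3\}$ and a constant $C$ depending only on $\eta$,
\[
\big|f_i(x+y)-f_i(x)-f_i'(x)y-\tfrac12f_i''(x)y^2\big|\leq Cr(y).
\]
Apply this at $x=U_{i-1}$, both to $f_i(U_i)=f_i(x+y_i)$ and to $f_{i-1}(x)=E_{P^*}[f_i(x+B_{1/n})]$. Given $\cG_{i-1}$, $y_i$ has the same mean and variance as $B_{1/n}$, so the polynomial terms cancel in expectation. As $E_{P^*}|B_{1/n}|^3\leq2n^{-3/2}$, we obtain
\begin{equation}\label{step}
\big|E_Q[f_i(U_i)]-E_Q[f_{i-1}(U_{i-1})]\big|\leq C\big(E_Q[r(y_i)]+2n^{-3/2}\big).
\end{equation}

Let $\epsilon>0$ and take $n$ so large that $\epsilon\sqrt n\geq K$. If $|X_i|\leq\epsilon\sqrt n$, then $|y_i|\leq2\epsilon/\sigma$ and so $r(y_i)\leq(2\epsilon/\sigma)y_i^2$. Otherwise $r(y_i)\leq y_i^2\leq4X_i^2/(\sigma^2n)$. Summing (\ref{step}) over $i$ therefore gives
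\[
\delta_n\leq2\sqrt\eta+C\Big(\frac{2\epsilon}{\sigma}
+\frac{4\Lambda_n(\epsilon)}{\sigma^2}+\frac2{\sqrt n}\Big).
\]
Let $n\to\infty$, then $\epsilon\to0$, then $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Let $\varphi\in\Lip$ and $1\leq k\leq n$. Put $n_j=\lfloor jn/k\rfloor$ and use the partition $t_j=n_j/n$ in (\ref{rec}). Then $h\leq2/k$.

\medskip\noindent\textbf{Step 1: The Brownian side.}
Under any $P^\theta$, the sequence $S_j=B_{t_j}$ is a $0$-walk, with
\[
\cA_j=\mathcal F_{t_j},\qquad D_j=\int_{t_{j-1}}^{t_j}\theta_s\,ds,\qquad
N_j=W^\theta_{t_j}-W^\theta_{t_{j-1}} .
\]
If $\theta_s=a_j(B_{t_{j-1}})$ on each $(t_{j-1},t_j]$, then (\ref{follow}) holds with $\epsilon=0$. By Lemmas \ref{lem-key} and \ref{lem-girs},
\begin{equation}\label{side1}
v\leq\Eg[\varphi(B_1)]\leq v+\Delta h .
\end{equation}

\noindent\textbf{Step 2: The discrete side.}
Under any $Q\in\cP$, the choices
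\[
\cA_j=\cG_{n_j},\qquad D_j=\frac1n\sum_{n_{j-1}<i\leq n_j}m_i^Q,\qquad
N_j=\frac1{\sqrt n}\sum_{n_{j-1}<i\leq n_j}\xi_i^Q
\]
define a $\delta_n$-walk $(S_j^Q)$. Given $\epsilon>0$, we construct $Q$ for which it satisfies (\ref{follow}).

Start from any $Q_0\in\cP$. For $i=1,\dots,n$ in turn, let $j$ be such that $n_{j-1}<i\leq n_j$. By Lemma \ref{lem-paste}, choose $Q_i\in\cP$ that agrees with $Q_{i-1}$ on $\cG_{i-1}$ and satisfies
\[
\big|m_i^{Q_i}-a_j\big(S_{j-1}^{Q_{i-1}}\big)\big|\leq\epsilon .
\]
Then $Q=Q_n$ agrees with each $Q_i$ on $\cG_i$. The conditional means up to time $i$ depend only on the restriction of the measure to $\cG_i$, so $m_i^Q=m_i^{Q_i}$ and $S_{j-1}^Q=S_{j-1}^{Q_{i-1}}$. Summing over the block gives (\ref{follow}). Since $\epsilon$ is arbitrary, Lemma \ref{lem-key} yields
\begin{equation}\label{side2}
v-k\delta_n\leq\sup_{Q\in\cP}E_Q[\varphi(S_k^Q)]\leq v+k\delta_n+\Delta h .
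\end{equation}

\noindent\textbf{Step 3: Conclusion.}
The difference $T_n^Q-S_k^Q=\frac\sigma n\sum_{i=1}^n\xi_i^Q$ has $L^2(Q)$-norm $\sigma/\sqrt n$. Together with (\ref{side1}) and (\ref{side2}), this proves (\ref{bound}). Letting $n\to\infty$ and then $k\to\infty$ gives (\ref{sup}) for $\varphi\in\Lip$, by Lemma \ref{lem-lind}.

By Lemma \ref{lem-girs}, the right side of (\ref{sup}) is a supremum of expectations, as is each term of the sequence on the left. Such suprema are positively homogeneous in $\varphi$ and $1$-Lipschitz for the uniform norm. Thus (\ref{sup}) extends to all bounded Lipschitz functions, and then to their uniform limits, which are the bounded uniformly continuous functions.

Finally, $(Y,Z)$ solves the BSDE with $\min$ and terminal value $\varphi(B_1)$ exactly when $(-Y,-Z)$ solves the one with $\max$ and terminal value $-\varphi(B_1)$. So (\ref{inf}) is (\ref{sup}) applied to $-\varphi$. \qed

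\appendix
\section{Supplementary Appendix}

\subsection{Rectangularity: Lemma \ref{lem-paste}}\label{app-paste}

Essential suprema and infima are attained along countable subfamilies. So by (\ref{mean}) there are $R_1,R_2,\ldots\in\cP$ with $\sup_lm_i^{R_l}=\om$ and $\inf_lm_i^{R_l}=\um$. Let $L$ be the first $l$ with $|m_i^{R_l}-a|\leq\epsilon$, and put $L=1$ on the null set where there is none. Then $L$ is $\cG_{i-1}$-measurable.

On $\{L=l\}$, let $\lambda$ be the conditional law of the continuation under $R_l$ given $\cG_{i-1}$. This kernel is measurable because $L$ takes countably many values, and so it is a $\cP$-kernel. Let $Q'$ draw $\omega^{(i-1)}$ from $Q$ and the continuation from $\lambda$. (For $i=1$, $L$ is constant and $Q'=R_L$.) By rectangularity $Q'\in\cP$. It agrees with $Q$ on $\cG_{i-1}$, and $m_i^{Q'}=m_i^{R_l}$ on $\{L=l\}$. \qed

\subsection{Proof of Corollary \ref{cor}}\label{app-cor}

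(1) For $l\geq1$ put
\[
\varphi_l(x)=\inf_y\{\varphi(y)+l|x-y|\},\qquad
\varphi^l(x)=\sup_y\{\varphi(y)-l|x-y|\}.
\]
These functions are Lipschitz and bounded by $\sup|\varphi|$. They satisfy $\varphi_l\leq\varphi\leq\varphi^l$ and converge to $\varphi$ at its continuity points. By Theorem \ref{thm} and Lemma \ref{lem-girs}, the number $\Eg[\varphi(B_1)]$ and all limit points of $\sup_QE_Q[\varphi(T_n^Q)]$ lie between $\Eg[\varphi_l(B_1)]$ and $\Eg[\varphi^l(B_1)]$. These two bounds differ by at most
\[
\sup_{\theta\in\Theta}E_{P^\theta}[(\varphi^l-\varphi_l)(B_1)]
\leq e^{K^2/2}\,\|(\varphi^l-\varphi_l)(B_1)\|_{L^2(P^*)},
\]
which tends to $0$ by bounded convergence. This gives (\ref{sup}), and (\ref{inf}) follows as before.

\medskip\noindent
(2) The hypothesis gives $M:=\sup_{i,Q}E_Q|\xi_i^Q|^3<\infty$. In the proof of Lemma \ref{lem-lind} take $\eta=1/n$. By (\ref{deriv}), $|f_i'''|\leq2n/(q-i+1)$, so the left side of (\ref{step}) is at most
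\[
\frac{M+2}{3\sqrt n\,(q-i+1)} .
\]
Summing over $i$ and adding $2\sqrt\eta$ gives $\delta_n=O(n^{-1/2}\log n)$. For large $n$, take $k=\lceil n^{1/4}/\sqrt{\log n}\,\rceil$ in (\ref{bound}). \qed

\end{document}
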